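\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\fs}{f_{1T}^{\perp\,q}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\begin{center}{\Large\bf
Quark Sivers Function at Small-$x$: Asymptotics of the\\
Spin-Dependent Odderon Contribution with Saturation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We derive the small-$x$ limit of the eikonal quark Sivers function when the spin-dependent odderon obeys the nonlinear Balitsky--Kovchegov equation, at leading logarithmic accuracy and locally in impact parameter. For a Glauber proton with a Gaussian profile, the $1/x$ growth of \cite{San} is replaced by $\fs\propto k_T^{-1}(1/x)^{1-4\ab\ln2}$, where $\ab=\alpha_sN_c/\pi$. This contribution comes from the edge of the proton and exceeds that of a uniform target by a power of $1/x$. For a uniform target we obtain $\fs\propto(1/x)^{1-6.573\,\ab}\ln^{3.191}(1/x)$. This confirms a decay rate estimated by Motyka \cite{Mot} and determines the logarithmic factor.
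}

\section{Introduction}

The quark Sivers function $\fs$ measures the correlation between the transverse spin of a proton and the transverse momentum of its quarks. At small Bjorken $x$ its eikonal part is generated by the spin-dependent odderon \cite{San,KS,Dong}, as is the dipole gluon Sivers function \cite{Zhou,Boer}. Since the linear odderon has zero intercept \cite{BLV}, it was argued in \cite{San} that $\fs\propto1/x$ up to the onset of saturation. This leaves the limit $x\to0$ open. The nonlinear equations \cite{BK,KSW,HIIM} are known to suppress the odderon, both from numerical solutions \cite{LRRW,YHH} and from a leading-twist approximation \cite{CLMS}. The recent proton calculation \cite{BDHS} uses linear evolution; see \cite{CS} for a review. The closest analytic result is due to Motyka \cite{Mot}. For a uniform target, his approximate matching argument gives a $C$-odd dipole density equal to $x^{4.13\ab}$ times a function of $k_T/Q_s$, where $Q_s$ is the saturation scale. The prefactor is left undetermined.

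Here we obtain the leading asymptotic term of the quark Sivers function itself, with the full leading-order kernel and with bounds on the terms we drop. Our main result, \eq{main}, is for a proton of finite size and has a different power of $x$ from that of a uniform target. Our second result, \eq{uniform}, settles the uniform case. That an odderon survives only at the rim of a black disk is familiar from eikonal models of elastic scattering \cite{FFKT,KMR}. We also borrow the random-walk reading of the BFKL equation (see e.g.\ \cite{Pry}), the Feynman--Kac treatment of fronts \cite{Bra}, and the splitting of a walk into three parts used for ballot estimates \cite{AS}.

\section{Quark Sivers Function and Dipole Evolution in Momentum Space}

Let $D=\mathcal S+i\mathcal O$ be the $S$-matrix of a dipole of size $\un r$ at impact parameter $\un b$, and let $F(\un q)=\int\frac{d^2r}{(2\pi)^2}e^{-i\un q\cdot\un r}D$. We work to first order in the unit spin vector $\un S_P$, which is the order that defines $\fs$. Then $F$ has an isotropic part $F_{\rm even}$ and a part $F_{\rm odd}\propto\un q\times\un S_P$. Momenta are measured in a fixed unit, $\rho=\ln k_T^2$, and $t=\ab\ln(x_0/x)$. The letters $C,c$ denote positive constants that may change from line to line.

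We start from Eq.~(6) of \cite{San} and keep its normalization. With $s=xp_1^+k_1^-$ and $\un q=\un k+\un k_1$, the second term in its bracket integrates over $s$ to a constant and drops out, leaving
\begin{equation}
-\frac{\un k\times\un S_P}{M_P}\,x\fs=\frac{N_c}{2\pi^4}\int d^2b\,d^2q\,F_{\rm odd}(\un q)\int_0^\infty\frac{ds\;\un k\cdot(\un q-\un k)}{(s+k_T^2)\,[s+(\un q-\un k)^2]} .
\end{equation}
For $k_T=1$, put $s+1+q^2=q(\lambda+1/\lambda)$ with $\lambda\le1$. The angular average of $\cos l\phi/[s+(\un q-\un k)^2]$ is then $\lambda^{l+1}/[q(1-\lambda^2)]$, and we find
\begin{align}
x\fs&=-\frac{N_cM_P}{2\pi^4}\int d^2b\,d^2q\,F(\un q)\,\frac{\un q\times\un S_P}{q^2}\,K\Big(\ln\frac{q^2}{k_T^2}\Big),\\
K(y)&=\int_0^{\min(q,1/q)}d\lambda\,\frac{q(1+\lambda^2)-2\lambda}{1-q\lambda+\lambda^2}\,\bigg|_{q=e^{y/2}} .
\end{align}
The integrand equals $q-(2-q^2)\lambda/(1-q\lambda+\lambda^2)$. It is positive for $q^2\ge2$. For $q^2<2$ it exceeds $q-2\lambda$, because the denominator is at least $1-q^2/4$. Hence $K>0$. The integrand vanishes at $q=\lambda=1$, so $K'$ is continuous. Expansion gives $K\simeq e^{2y}/3$ as $y\to-\infty$ and $K=y+O(ye^{-y})$ as $y\to\infty$. The function $h=K'-K''$ is thus bounded, with $h=O(e^{2y})$ and $h=1+O(ye^{-y})$ in the two limits.

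Now define
\begin{equation}\label{defs}
u=\int_{q>k_T}\!d^2q\,F,\qquad V=\int_\rho^\infty u\,d\rho',\qquad
w=-\int d^2q\,F\,(\un q\times\un S_P)\min\Big(1,\frac{k_T^2}{q^2}\Big),
\end{equation}
together with $G=1-u$ and $g=e^{-\rho}w$. Since $\int dy'\,h(y')e^{-\max(y,y')}=e^{-y}K(y)$, we have
\begin{equation}\label{conv}
x\fs=\frac{N_cM_P}{2\pi^4}\int d^2b\int d\rho'\,h(\rho'-\rho)\,g(t,\rho').
\end{equation}
For $0<{\rm Re}\,\beta<2$ the transform of this kernel is
\begin{equation}\label{hhat}
\hat h(\beta)=\int dy\,e^{-\beta y}h(y)=\beta(1-\beta)\int dy\,e^{-\beta y}K(y).
\end{equation}
We will need its value at $\beta=1/2$. Integrating first over $\lambda<q<1/\lambda$ gives
\begin{equation}\label{half}
\hat h(\tfrac12)=\int_0^1d\lambda\left[-2\ln\lambda-\frac{1-\lambda^2}{1+\lambda^2}+\frac{4\lambda^2\ln\lambda}{(1+\lambda^2)^2}\right]=3-2G_{\rm Cat},
\end{equation}
where $G_{\rm Cat}=0.91597\ldots$ is Catalan's constant.

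We evolve $D$ with the fixed-coupling Balitsky--Kovchegov (BK) equation separately at each $\un b$. This is the local approximation, used for example in \cite{LM}. The transform
\begin{equation}
\Phi=\int\frac{d^2r}{2\pi r^2}\,e^{-i\un k\cdot\un r}(1-D)=\int d^2q\,F\ln\frac{|\un k-\un q|}{k_T}=\frac V2+\frac{\un k\times\un S_P}{k_T^2}\,w
\end{equation}
obeys $\partial_t\Phi=\mathcal K\Phi-\Phi^2$. The BFKL kernel $\mathcal K$ has eigenvalue $2\psi(1)-\psi(\gamma+\frac l2)-\psi(1-\gamma+\frac l2)$ on $k_T^{-2\gamma}\cos l\phi$ \cite{Mot}. Introduce
\begin{equation}
Lf(\rho)=\int dy\,J(y)[f(\rho+y)-f(\rho)],\quad J(y)=\frac1{e^{|y|}-1},\qquad
\mathcal Bf=Lf+\int_\rho^\infty f\,d\rho' .
\end{equation}
On $e^{-\gamma\rho}$ these operators have the eigenvalues
\begin{equation}
\kappa(\gamma)=2\psi(1)-\psi(1+\gamma)-\psi(1-\gamma),\qquad \chi(\gamma)=\kappa(\gamma)+1/\gamma .
\end{equation}
So $\mathcal K$ acts as $\mathcal B$ on $V$ and as $L$ on $w$. Differentiating the equation for $V$ in $\rho$ gives $\partial_tu=\mathcal Bu-Vu$, and therefore
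\begin{equation}\label{evol}
\partial_tG=LG-VG,\qquad \partial_tw=Lw-Vw .
\end{equation}
The two functions obey the same equation. The solution $w\propto G$ is the nonlinear counterpart of the fixed point $\mathcal O\propto\un r\times\un S_P$ noted in \cite{BDHS}. We write $\chi_P=\chi(\frac12)=4\ln2$ and recall that $\chi''(\frac12)=28\zeta(3)=7\kappa''(0)$. The ratio $\chi(\gamma)/\gamma$ decreases strictly up to its minimum $v=4.8834$ at $\gamma_c=0.6275$.

We take $F_{\rm even}\ge0$ at $t=0$ and use three properties of these equations.

(a) $L$ generates a random walk $X_s$ with jump rate $J$. Any solution $f$ of $\partial_tf=Lf-Vf$ satisfies the Feynman--Kac formula
\begin{equation}\label{FK}
f(t,\rho)=\mathbb E_{X_0=\rho}\Big[f(t-s,X_s)\,e^{-\int_0^sds'\,V(t-s',X_{s'})}\Big].
\end{equation}
Thus $V$ is an absorption rate, and $G\ge0$.

(b) The difference $f=u_1-u_2$ of two solutions obeys $\partial_tf=Lf-V_2f+G_1\int_\rho^\infty f$. Iterating the last term shows that the order of solutions is preserved. In particular $0\le u\le1$, and $u$ is nonincreasing in $\rho$. The same iteration gives $|f(t)|\le e^{s\mathcal B}|f(t-s)|$.

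(c) Multiply a solution of a linear equation by $e^{\gamma\rho-\kappa(\gamma)t}$ or $e^{\gamma\rho-\chi(\gamma)t}$. Then $e^{tL}$ or $e^{t\mathcal B}$ becomes convolution with a probability density, with mean $\kappa't$ or $\chi't$ and variance $\kappa''t$ or $\chi''t$. The symmetrized jump rate is at least $e^{-|y|}/|y|$, so the Fourier transform of this density is bounded by $(1+\nu^2)^{-t}$. Hence the density is at most $Ct^{-1/2}$ for $t\ge1$. It also differs from the Gaussian by $o(t^{-1/2})$, uniformly in $\rho$ and locally uniformly in $\gamma$.

The zero of $\hat h$ at $\beta=1$ already modifies the picture of \cite{San}. For integrable $w$ it gives $\int d^2k\,\fs=0$, the quark analogue of the gluon sum rule of \cite{Zhou}. Under linear evolution, \eq{conv} is proportional to $e^{-\rho}\int d\nu\,e^{i\nu\rho}\hat h(1-i\nu)\tilde w_0(\nu)e^{\kappa(i\nu)t}$, where $\tilde w_0$ is the Fourier transform of the initial $w$. The last factor is even in $\nu$ and bounded by $(1+\nu^2)^{-t}$. If $w_0$ decays exponentially in $|\rho|$, it follows that $x\fs=O(t^{-3/2})$ at fixed $k_T$ even without saturation.

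\section{Spin-Dependent Odderon Contribution for a Proton with a Dilute Edge}

We describe the proton at $x_0$ by the Glauber form
\begin{equation}\label{glauber}
D=\exp\Big\{-T(b)\Big[\sigma_P(r)-i\,\frac{\un r\times\un S_P}{r}\,\sigma_O(r)\Big]\Big\},\qquad T(b)=T_0\,e^{-(b/R)^n},
\end{equation}
with $0<n\le2$. This includes Gaussian and exponential profiles. Write the square bracket as $\int d^2q\,(\Pi+\Pi_{\rm odd})(1-e^{i\un q\cdot\un r})$. We require
\begin{equation}
0<\Pi\le\frac{C}{(1+q^2)^2},\qquad \int d^2q\,(1+q^{3/2})|\Pi_{\rm odd}|<\infty,\qquad \int d^2q\;\un q\;\Pi_{\rm odd}=0 .
\end{equation}
These conditions describe screened two- and three-gluon exchange. The last one says that $\sigma_O$, which is of order $r^3$ up to logarithms, has no term linear in $r$.

The initial $F_{\rm even}$ is the distribution of a sum of $N$ independent kicks, where $N$ is Poisson with mean $T\int\Pi$. The initial $F_{\rm odd}$ is the convolution $T\,\Pi_{\rm odd}*F_{\rm even}$. Uniformly in $T\le T_0$, and with $\Theta$ the step function,
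\begin{equation}\label{init}
cT\,\Theta(-\rho)\le u_0\le CT\min(1,e^{-\rho}),\qquad |w_0|\le CTe^{-|\rho|/4}.
\end{equation}
The lower bound is the $N=1$ term. The upper bound on $u_0$ holds because a total above $k_T$ needs one kick above $k_T/N$. For $w_0$, \eq{defs} gives $|w_0|\le k_T\int|F_{\rm odd}|$. Subtracting the vanishing first moment also gives $|w_0|\le k_T^{-1/2}\int q^{3/2}|F_{\rm odd}|$.

As $T\to0$ we have $u_0/T\to\bar u=\int_{q>k_T}\Pi$ and $w_0/T\to\bar w=-k_T\int\frac{dr}rJ_1(k_Tr)\sigma_O$, where $J_1$ is the Bessel function. The moments we need are
\begin{equation}
I_P=\int d\rho\,e^{\rho/2}\bar u=2\int_0^\infty\frac{dr}{r^2}\,\sigma_P,\qquad
I_O=-\int d\rho\,\bar w=2\int_0^\infty\frac{dr}{r^2}\,\sigma_O .
\end{equation}
We label impact parameters by
\begin{equation}\label{eta}
\eta=\frac{T(b)\,I_P\,e^{\chi_Pt}}{\sqrt{2\pi\chi''(\frac12)\,t}} .
\end{equation}
At fixed $k_T$ the proton is transparent for $\eta\ll1$ and black for $\eta\gg1$.

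\medskip\noindent\emph{The dilute region.}
Let $u^L=e^{t\mathcal B}u_0$ and $w^L=e^{tL}w_0$. For $\frac12\le\gamma\le\frac35$ set $\xi_\gamma=T(1+t)^{-1/2}e^{\chi(\gamma)t-\gamma\rho}$. Properties (a)--(c) and \eq{init} give
\begin{equation}\label{lin}
u\le u^L\le C\xi_\gamma,\qquad V\le C\xi_\gamma,\qquad |w|,\,|w^L|\le CT(1+t)^{-1/2}.
\end{equation}
Take $\delta=1/30$. Then $(1+\delta)\gamma\le0.62<\gamma_c$, so
\begin{equation}\label{gap}
\chi\big((1+\delta)\gamma\big)\le(1+\delta)\chi(\gamma)-c .
\end{equation}
We have $u^L-u=\int_0^tds\,e^{(t-s)\mathcal B}(Vu)$, with $Vu\le Vu^\delta\le C\xi_\gamma^{1+\delta}$. By \eq{gap} the integral is controlled by its upper end. The same is true of $w^L-w=\int_0^tds\,e^{(t-s)L}(Vw)$, since $\kappa(\frac12)=\chi_P-2$. For all $t$ and $\rho$ we obtain
\begin{equation}\label{near}
0\le u^L-u\le C\xi_\gamma^{1+\delta},\qquad |w^L-w|\le CT(1+t)^{-1/2}\xi_{1/2}.
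\end{equation}

\medskip\noindent\emph{The edge.}
Send $t\to\infty$ at fixed $\eta$, so that $T\to0$. For fixed $s$, property (c) shows that $e^{\rho/2}u^L(t-s,\rho)$ is bounded and tends to $\eta e^{-\chi_Ps}$. Compare two solutions with the same $\eta$ but different final times, and possibly different $\Pi$. At time $s$ before the end, \eq{near} shows that they differ by at most
\begin{equation}
o(1)\,e^{-\rho/2}+C\big(\eta\,e^{-\chi_Ps-\rho/2}\big)^{1+\delta}.
\end{equation}
Here $o(1)$ is bounded and tends to zero at each $\rho$ as both final times grow. By (b), dominated convergence and \eq{gap}, the final values at a given $\rho$ differ by at most $o(1)+Ce^{-cs}$. Since $s$ is arbitrary, $G(t,\rho)$ has a limit that does not depend on $\Pi$. Rescaling the momenta in $\Pi$ shifts $\rho$ and rescales $I_P$, so the limit depends on one variable:
\begin{equation}
G(t,\rho)\to\mathcal G(\eta/k_T),\qquad 1-\xi\le\mathcal G(\xi)\le1-\xi+C\xi^{1+\delta}.
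\end{equation}
The universal function $\mathcal G\ge0$ is the BK traveling wave with exponent $\frac12$ in place of $\gamma_c$.

For the odderon, (c) gives $w^L(t-s,\rho)=\omega+o(Tt^{-1/2})$, where
\begin{equation}
\omega=-\frac{T\,I_O}{\sqrt{2\pi\kappa''(0)\,t}}=-\sqrt7\,\frac{I_O}{I_P}\,\eta\,e^{-\chi_Pt}.
\end{equation}
Hold the number $\omega$ fixed. By \eq{evol}, the combination $w-\omega G$ satisfies \eq{FK}. At time $t-s$, Eqs.~(\ref{lin}) and (\ref{near}) bound it by $Tt^{-1/2}[o(1)+C\eta e^{-\chi_Ps-\rho/2}]$. Applying $e^{sL}$ bounds it at time $t$ by $Tt^{-1/2}[o(1)+C\eta e^{-2s-\rho/2}]$. Again $s$ is arbitrary, so
\begin{equation}\label{wlim}
\frac{e^{\chi_Pt}}{\eta}\,w(t,\rho)\to-\sqrt7\,\frac{I_O}{I_P}\,\mathcal G(\eta/k_T).
\end{equation}

\medskip\noindent\emph{The black region.}
The initial odderon is exponentially larger at the center than at the edge, so we need a bound that holds for all $T\le T_0$. We first show that there is a $c_0>0$ such that, for large $t$ and all $\eta\ge1$,
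\begin{equation}\label{front}
u(t,\rho_1)\ge c_0,\qquad \rho_1=\tfrac54\ln\eta .
\end{equation}
We have $0\le\rho_1\le\frac54\chi_Pt$ and $\chi'(\frac12)=0$. Also
\[
\chi'(\tfrac35)=\sum_{l\ge0}\big[(l+\tfrac25)^{-2}-(l+\tfrac35)^{-2}\big]>\tfrac{125}{36}>\tfrac54\chi_P .
\]
So $\rho_1=\chi'(\gamma)t$ for some $\gamma\in[\frac12,\frac35]$. Since $\chi(\gamma)\ge\chi_P$, we get $\xi_\gamma(t,\rho_1)\ge c\,\eta^{1/4}\ge c$. By (b) and \eq{init} we may lower the initial condition to $cT'\Theta(-\rho)$, with $T'\le T$ chosen to make $\xi_\gamma(t,\rho_1)$ equal to a small constant $\xi_*$. The first estimate in \eq{near} still applies. The point $\rho_1$ is at the center of the Gaussian in (c), so $u^L\ge c\xi_*$. Thus $u\ge c\xi_*-C\xi_*^{1+\delta}$, which proves \eq{front}.

Now let $\Delta=18/c_0$ and $\eta\ge e^{\chi_P\Delta}$. Throughout the interval $[t-\Delta,t]$, \eq{front} and the monotonicity of $u$ give $V\ge c_0(\rho_2-\rho)$, where $\rho_2=\frac54(\ln\eta-\chi_P\Delta)$. Start the walk in \eq{FK} at $\rho=\rho_2-d$ with $d>0$. By Doob's inequality for $e^{0.95X}$, it rises by $0.95d$ within time $\Delta$ with probability at most $Ce^{-0.9d}$. Otherwise its weight is at most $e^{-0.05c_0\Delta d}=e^{-0.9d}$. Using \eq{lin} at time $t-\Delta$, we conclude that
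\begin{equation}\label{dom}
G+\frac{e^{\chi_Pt}}{\eta}\,|w|\le C\min\Big[1,\;(1+e^{0.9\rho})\,\eta^{-9/8}\Big].
\end{equation}
For smaller $\eta$, or for $d\le0$, this follows directly from \eq{lin}. In particular the pure number
\begin{equation}
\mathcal I=\int_0^\infty d\xi\,\mathcal G(\xi)
\end{equation}
is finite, and $\mathcal I\ge\frac12$ because $\mathcal G\ge1-\xi$.

\medskip\noindent\emph{The impact parameter integral.}
With $\ell=\ln(T_0/T)=\chi_Pt-\frac12\ln t-\ln\eta+{\rm const}$, the measure is
\begin{equation}
d^2b=\frac{2\pi R^2}{n}\,\ell^{\,2/n-1}\,\frac{d\eta}{\eta}.
\end{equation}
The ratio $\ell/(\chi_Pt)$ tends to one and is at most $C[1+\max(0,-\ln\eta)]$. The $\eta$ integral of \eq{dom} with this weight is at most $C(1+e^{0.8\rho})$, and $|h(\rho'-\rho)|\,e^{-\rho'}(1+e^{0.8\rho'})$ is integrable in $\rho'$. We may therefore insert \eq{wlim} under both integrals in \eq{conv}. The $\eta$ integral gives $\mathcal I e^{\rho'/2}$, and the $\rho'$ integral then gives $\hat h(\frac12)/k_T$. With \eq{half}, we arrive at
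\begin{equation}\label{main}
\boxed{\;x\fs=-\frac{\sqrt7\,(3-2G_{\rm Cat})\,\mathcal I\,N_c}{\pi^3}\,\frac{R^2}{n}\left[\frac{I_O}{I_P}+o(1)\right]\frac{M_P}{k_T}\,(\chi_Pt)^{2/n-1}\Big(\frac{x}{x_0}\Big)^{4\ab\ln2}\;}
\end{equation}
as $x\to0$ at fixed $k_T>0$. The coefficient is nonzero whenever $I_O\neq0$, for example if $\sigma_O$ has one sign. The factors $t^{-1/2}$ from Pomeron and odderon diffusion have cancelled, so a Gaussian profile gives a pure power of $x$. The central density $T_0$ has dropped out as well.

\section{Spin-Dependent Odderon Contribution for a Uniform Target}

We now take a uniform target of area $S_\perp$, as in \cite{Mot,LRRW,YHH}. At $t=0$ we require $0\le F_{\rm even}\le C\min(1,q^{-4})$, $g_0(+\infty)=0$ and $|\partial_\rho g_0|\le C\min(e^{\rho/2},e^{-7\rho/4})$. The initial condition of \cite{YHH} qualifies, and its $g_0$ is a Gaussian in $k_T$.

In this section we use the traveling-wave solution for the Pomeron \cite{MT,MP}, which we do not rederive. It states that, with $\alpha=3/(2\gamma_c)$ and a suitable constant $m_0$,
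\begin{equation}
z=\rho-m(t),\quad m(t)=\ln Q_s^2=vt-\alpha\ln(1+t)+m_0,\qquad V\to V_\infty(z).
\end{equation}
Here $V_\infty$ is a universal nonconstant front, and $V\le C(1+z)e^{-\gamma_cz}$ for $z\ge0$. Since $V$ is convex in $\rho$ and $e^{tL}u_0\le u\le1$, it follows for all $t$ that
\begin{equation}\label{Vb}
V\le Ce^{-z/2}\quad(z\ge0),\qquad c|z|-C\le V\le|z|+C\quad(z\le0).
\end{equation}

Define $\mu$ by $\kappa'(\mu)=v$, which is the matching condition of \cite{Mot}. Then $\mu=0.5441$ and $\kappa(\mu)=0.9674$. We set $\sigma^2=\kappa''(\mu)$. By \eq{evol}, $e^{\mu\rho-\kappa(\mu)t}w$ evolves in $z$ as the density of a walk with jump rate $J(y)e^{\mu y}$, velocity $-\dot m$ and absorption rate $V$. This is a centered walk of variance $\sigma^2$ per unit time, plus the drift $\alpha/(1+t)$.

Call a walk \emph{admissible} if it consists of this centered walk or its mirror image, a drift $|d(s)|\le\alpha/(1+s)$, and absorption obeying \eq{Vb}. An admissible walk run backwards from time $s$ is admissible for a time $s/2$. Let $p_s(z)$ be the density of survivors started at $a$, let $M_0=\int p_s\,dz$, and write $\langle z\rangle=1+\max(z,0)$. A walk at $z<0$ either rises by $|z|/2$ within a unit time or is absorbed at a rate of order $|z|$. For a small $\vartheta>0$ this gives
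\begin{equation}\label{step}
\mathbb E_z[\langle Z_1\rangle;\ \text{survival}]\le Ce^{2\vartheta z},\qquad G\le Ce^{2\vartheta z}\qquad(z<0),
\end{equation}
where $Z_1$ is the position after a unit time. The second bound is the same argument applied to \eq{FK}; for $t\le1$ it follows from $G\le e^{tL}G_0$.

\medskip\noindent\emph{Survival bounds.}
Let $\mathcal L$ generate the centered walk, and put $f(y)=y_+-e^{-y_+/4}$ with $y_+=\max(y,0)$. We have $\mathcal Ly=0$ and $\mathcal Le^{-y/4}=ce^{-y/4}$, and the jump rate falls at least as fast as $e^{-(1-\mu)|y|}$. So $\mathcal Lf=-ce^{-y/4}+O(e^{-(1-\mu)y})$ is negative beyond some $y_0$. Also $\mathcal Lf\le C_1$ everywhere, because $f$ is Lipschitz. Choose $z_1$ so that $V\ge1$ for $z+z_1\le y_0$, and set $\Lambda(z)=C_1+2+f(z+z_1)$. Then $\Lambda$ is comparable to $\langle z\rangle$ and $\mathcal L\Lambda\le V\Lambda$. Consequently $M_1=\int\Lambda p_s\,dz$ obeys $\dot M_1\le CM_0/(1+s)$.

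Next split the survivors at time $s$ into $|z|\le\epsilon\sqrt s$, $z<-\epsilon\sqrt s$ and $z>\epsilon\sqrt s$. Bounding these by (c), \eq{step} and $M_1$ respectively, we get
\begin{equation}
M_0(s+1)\le C\big(\epsilon+e^{-2\vartheta\epsilon\sqrt s}\big)M_0(s/2)+\frac{CM_1(s)}{\epsilon\sqrt s}.
\end{equation}
For small $\epsilon$ and large $s$ the first coefficient is below $\frac14$. Iteration gives $M_0(s)\le C(1+s)^{-1/2}\max_{s'\le s}M_1$, and Gronwall's inequality then gives the first two of the bounds
\begin{equation}\label{surv}
M_1\le C\langle a\rangle,\qquad M_0\le\frac{C\langle a\rangle}{\sqrt{1+s}},\qquad
p_s(z)\le\frac{C\langle a\rangle\langle z\rangle\min(1,e^{\vartheta z})}{s^{3/2}}\quad(s\ge6).
\end{equation}
For the third, cut the time into thirds. Use the bound on $M_0$ in the first third and the free density bound (c) in the second. In the last, use \eq{step} and the bound on $M_0$ for the reversed walk.

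\medskip\noindent\emph{The limit near the front.}
By Eqs.~(\ref{Vb}) and (\ref{surv}), the first moment $\mathcal M(s)=\int zp_s\,dz$ satisfies
\begin{equation}\label{mom}
\dot{\mathcal M}=d(s)M_0-\int zVp_s\,dz=O(\langle a\rangle s^{-3/2}).
\end{equation}
Let $H(a)$ be its limit for the forward walk. Let $U(a)$ be its limit for the mirror walk with $d=0$ and $V=V_\infty$. Both are nonnegative by \eq{surv}. The total absorbed mass is at most one, so for $a\ge0$ the time integral of $\int zVp_s\,dz$ is bounded in modulus by $A+C\langle a\rangle e^{-cA}$ for any $A>0$. Taking $A=\sqrt a$ shows that $U(a)/a\to1$ and that $H(a)>0$ for large $a$. A walk reaches large $z$ in a unit time with positive probability, and the same estimate applies from then on. Hence $H$ and $U$ are positive everywhere.

The sine transform $\Sigma=\nu^{-1}\int\sin(\nu z)\,p_s\,dz$ obeys
\begin{equation}
\partial_s\Sigma=-\tfrac12\sigma^2\nu^2\,\Sigma+\langle a\rangle\,O(\nu^2s^{-1/2}+s^{-3/2}).
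\end{equation}
Integrate this from a fixed $s_1$ to $\tau t$ with $\nu=\nu'/\sqrt t$. Sending $t\to\infty$ and then $s_1\to\infty$ gives $\Sigma\to H(a)e^{-\sigma^2\nu'^2\tau/2}$. By \eq{surv}, the measures $\sqrt t\,p_{\tau t}\,dz$ are bounded and tight in the variable $y=z/\sqrt t$, and their limits have no mass on $y\le0$. The sine transform therefore identifies their weak limit as $H(a)r_\tau(y)\,dy$, where
\begin{equation}
r_\tau(y)=\sqrt{2/\pi}\;(\sigma^2\tau)^{-3/2}\,y\,e^{-y^2/2\sigma^2\tau}\,\Theta(y).
\end{equation}
For the walk run backwards from $(t,z)$, we have $d\to0$ and $V\to V_\infty$ on $[0,s_1]$. The same argument gives the limit $U(z)r_\tau$ for $\tau\le\frac12$.

Now cut $[0,t]$ at $t/2$ and $(\frac12+\epsilon)t$. By \eq{surv}, the mass absorbed in the middle interval is $O(\epsilon t^{-1/2})$. The backward density is $O(1/t)$ uniformly, by the bound on $M_0$ and (c). Dropping the absorption in the middle interval thus changes $p_t(z)$ by $O(\epsilon t^{-3/2})$. There we may use the Gaussian of (c), and on either side the weak limits. Letting $t\to\infty$ and then $\epsilon\to0$ gives
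\begin{equation}
t^{3/2}p_t(z)\to H(a)U(z)\int r_{1/2}^2\,dy=\sqrt{2/\pi}\;\sigma^{-3}H(a)U(z).
\end{equation}
We integrate over the initial condition, using \eq{surv} for domination, and find
\begin{equation}\label{glim}
\frac{g}{\mathcal A(t)}\to\mathcal C\,\mathcal U(z),\qquad
\mathcal A(t)=t^{-3/2}e^{\kappa(\mu)t-(1+\mu)m(t)},\qquad \mathcal U(z)=U(z)e^{-(1+\mu)z},
\end{equation}
with $|g|\le C\mathcal A\langle z\rangle e^{-(1+\mu)z}$. The constant is $\mathcal C=\sqrt{2/\pi}\,\sigma^{-3}\int d\rho\,H(\rho-m_0)e^{\mu\rho}w_0$. It is nonzero if $g_0$ has one sign.

\medskip\noindent\emph{The region $k_T\ll Q_s$.}
Fixed $k_T$ corresponds to $z\simeq-vt$, which \eq{glim} does not yet cover. From \eq{evol}, the function $j=-\partial_\rho g$ obeys
\begin{equation}
\partial_tj=L'j-(1+V)j+Gg,\qquad g=\int_\rho^\infty j\,d\rho',
\end{equation}
where $L'$ is $L$ with $J(y)$ replaced by $J(y)\min(1,e^y)$. By \eq{step}, the last term is a bounded operator on $L^1$ with weight $\cosh\vartheta z$. The equation also preserves $j\ge0$. Splitting the initial $j$ into its positive and negative parts, we may assume $j\ge0$. Then $E=\int je^{-\vartheta z}dz$ satisfies
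\begin{equation}
\dot E\le\int(C-V)je^{-\vartheta z}dz+Cg|_{z=-\infty}\le(C-cz_2)E+C(z_2)\,g|_{z=-z_2}
\end{equation}
for any $z_2>0$. We used \eq{Vb} and $g|_{-\infty}\le g|_{-z_2}+E$. Choose $cz_2-C$ larger than the decay rate of $\mathcal A$. Since $g|_{-z_2}=O(\mathcal A)$, we obtain $E\le C\mathcal A$, and so
\begin{equation}
0\le g|_{-\infty}-g|_z\le C\mathcal A\,e^{\vartheta z}.
\end{equation}
It follows that $\mathcal U$ is nonincreasing and has a finite limit $\mathcal U_0>0$ at $-\infty$. It also follows that $g/\mathcal A-\mathcal C\mathcal U$ equals $o(1)\Theta(-z)$ plus a function that tends to zero in $L^1$. Inserting this in \eq{conv}, we obtain, uniformly in $z=\ln(k_T^2/Q_s^2)$,
\begin{equation}\label{uniform}
\boxed{\;x\fs=\frac{N_cM_PS_\perp}{2\pi^4}\,\mathcal A(t)\Big[\mathcal C\,\mathcal F(z)+o\big(\langle-z\rangle\big)\Big],\qquad \mathcal F(z)=\int dy\,h(y)\,\mathcal U(z+y).\;}
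\end{equation}
The function $\mathcal F$ does not depend on the initial condition. For $z\to-\infty$ it equals $\mathcal U_0|z|+O(1)$. For $z\to\infty$ it behaves as $\hat h(1+\mu)\,ze^{-(1+\mu)z}$, which is negative by \eq{hhat}. For $\mathcal C\ne0$ the Sivers function therefore changes sign at a $k_T$ of order $Q_s$, and at fixed $k_T$
\begin{equation}\label{fixed}
x\fs\propto t^{\frac{3(1+\mu)}{2\gamma_c}-\frac12}\,e^{-[(1+\mu)v-\kappa(\mu)]t}\propto x^{6.573\,\ab}\,\ln^{3.191}\frac1x .
\end{equation}
The power of $x$ agrees with the estimate of \cite{Mot} for the $C$-odd dipole density. The power of the logarithm is absent from that estimate.

\section{Conclusion}

We have determined the small-$x$ limit of the odderon contribution to the quark Sivers function under nonlinear evolution. Spin asymmetries proportional to $x\fs$ do not tend to a constant. For a proton with a dilute edge, $x\fs$ falls as $x^{4\ab\ln2}\approx x^{2.77\ab}$, the inverse of the BFKL growth, times a logarithm fixed by the profile. Its shape is $1/k_T$. A uniform target gives the much faster decay (\ref{fixed}), so neglecting the profile underestimates the asymptotic signal by a factor of order $x^{3.80\ab}$, up to logarithms.

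These results hold for the fixed-coupling, leading-logarithmic BK equation in the local approximation. \eq{main} assumes that the Pomeron and the odderon share the axially symmetric profile in \eq{glauber}, and it contains one universal number, $\mathcal I$, which we have bounded below and shown to be finite but have not evaluated. \eq{uniform} relies on the known Pomeron front. We have not included diffusion in impact parameter, Sudakov evolution or the sub-eikonal terms of \cite{KS}. How closely these limits are approached at EIC energies requires a numerical study.

\end{document}
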